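\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hA}{\mathsf{h}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
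\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Quantum graphs near the Dirichlet spectrum]{Localization and transport near the Dirichlet spectrum of quantum graphs with random vertex couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study $\ZZ^d$-periodic quantum graphs with independent random Kirchhoff coupling constants near the Dirichlet eigenvalues of the edges. At disorder $\lambda$ we prove localization down to a distance $O(1/\lambda)$ from these energies, and we determine the Dirichlet eigenvalues at which dynamical localization fails. For symmetric edge potentials it fails at all of them, for every $d$ and every $\lambda$. Under a condition on the mean coupling, one side of such an eigenvalue is localized, while the mean square displacement grows at least linearly in time. For isotropic graphs with uniformly distributed couplings, two recent preprints on the Anderson model also yield pure point spectrum at all energies for $d=2$ and almost every $\lambda$, and absolutely continuous spectrum for $d\ge3$ and every $\lambda$.
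\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the random Kirchhoff model: a Schr\"odinger operator on the edges of $\ZZ^d$ with an independent $\delta$-interaction of strength $\lambda\alpha(x)$ at each vertex $x$. Our question is whether strong disorder localizes the states whose energy is close to a Dirichlet eigenvalue of an edge.

Klopp and Pankrashkin~\cite{KP} proved localization for this model in two regimes. The first is at band edges which are not Dirichlet eigenvalues. The second is at large $\lambda$, below a fixed energy and outside fixed neighborhoods of the Dirichlet eigenvalues. They left these neighborhoods open, and noted that for positive couplings and large $\lambda$ all the spectrum below a fixed energy lies in them. Localization for related models on multidimensional graphs is proved in~\cite{EHS,KP2,Sch} and, on an unbounded family of intervals, in~\cite{MS}.

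Exceptional energies can obstruct dynamical localization. This is known for random polymers~\cite{JSS} and for the random Kronig--Penney model~\cite{DKS}, which is our model with $d=1$ and no edge potential. Recent results of this type are~\cite{LWZ,NX}. All these works are one-dimensional. In higher dimension, Elgart and Sodin~\cite{ES} showed that extended states which avoid the random sites can make high moments diverge in the trimmed Anderson model. A different mechanism operates near Landau levels~\cite{GKS}.

Our central result is theorem~\ref{th-transport}. Call a Dirichlet eigenvalue \emph{critical} if each of its edge eigenfunctions has slopes of equal modulus at the two ends of the edge. This is automatic for symmetric edge potentials. We prove that dynamical localization fails at a Dirichlet eigenvalue if and only if it is critical, whatever the dimension, the disorder and the bounded law of the couplings. If moreover $\lambda\,\EE\alpha$ avoids an explicit compact interval, the time-averaged mean square displacement of a wave packet with energies near the critical eigenvalue satisfies
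\[
\cM_2(T)\ge cT .
\]
On the equilateral graph without potential the condition is just $\EE\alpha\neq0$. We know of no earlier transport bound for this model in dimension $d\ge2$.

We also enlarge the region of localization. Theorem~\ref{th-strong} replaces the fixed neighborhoods of~\cite{KP} by windows of width $O(1/\lambda)$, and of width $o(1/\lambda)$ when only one edge direction is resonant. Theorem~\ref{th-side} gives localization on one side of a critical eigenvalue, all the way up to it. Finally, theorem~\ref{th-type} treats the spectral type for isotropic graphs with uniform couplings. The spectrum is pure point at all energies for $d=2$ and almost every $\lambda$. For $d\ge3$ there is absolutely continuous spectrum at every $\lambda$, and the scale $1/\lambda$ cannot be improved. This last theorem uses the recent preprints~\cite{OA2,OA3} on the Anderson model, which we have not verified. Nothing else depends on them.

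As in~\cite{KP}, we pass to an energy dependent lattice operator. Near a critical eigenvalue it is a weakly disordered Anderson model close to a band edge. The diffusive bound requires control of this model up to a constant fraction of the scattering time. For this we combine concentration inequalities with the Ward identity, an idea used for the Anderson model by Black, Drogin and Hern\'andez~\cite{BDH}. The additional point here is that no logarithm may be lost. We achieve this by an induction which raises the order of a moment together with the imaginary part of the energy (proposition~\ref{prop-conc}).

Some questions remain open. We prove no upper bound on transport. When the condition on the mean fails, our lower bound concerns only sufficiently high moments. We do not claim that the windows are optimal for anisotropic graphs.

\section{The quantum graph and its Dirichlet eigenvalues}

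\subsection{The Hamiltonian and its Weyl function}

Let $h_1,\dots,h_d$ be the standard basis of $\ZZ^d$, $d\ge1$. The edge $(x,j)$ joins $x$ to $x+h_j$, is identified with $[0,l_j]$, and carries a real potential $U_j\in L^2[0,l_j]$. The state space is $\HH=\bigoplus_{x,j}L^2[0,l_j]$, and $P_x$ is the projection onto the edges $(x,1),\dots,(x,d)$. Scalar products are linear in the second argument.

Let $S$ act as $-d^2/dt^2+U_j$ on those $f\in\bigoplus H^2[0,l_j]$ which are continuous at the vertices, and put
\[
\Gamma f(x)=f(x),\qquad \Gamma'f(x)=\sum_j\big(f'_{x,j}(0)-f'_{x-h_j,j}(l_j)\big).
\]
For a bounded real diagonal operator $A$ on $l^2(\ZZ^d)$, the Hamiltonian $H$ is the restriction of $S$ to $\Gamma'f=A\Gamma f$. The restriction to $\Gamma f=0$ is denoted by $H^0$. Its spectrum is the discrete set of \emph{Dirichlet eigenvalues}.

Let $\varphi_j(t;z)$ and $\vartheta_j(t;z)$ solve $-y''+U_jy=zy$ with $(y(0),y'(0))$ equal to $(0,1)$ and $(1,0)$ respectively. Set
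\[
\Phi_j(z)=\varphi_j(l_j;z),\qquad D_j(z)=\vartheta_j(l_j;z)+\varphi_j'(l_j;z).
\]
For $z\notin\spec H^0$ let $\gamma(z)\xi$ be the solution of $Sf=zf$ with $\Gamma f=\xi$, and let $M(z)=\Gamma'\gamma(z)$. We identify a translation invariant matrix $a$ with its symbol $a(\theta)=\sum_xa(0,x)e^{i\theta\cdot x}$, where $\theta\in\TT^d=[-\pi,\pi]^d$. Integrals over $\TT^d$ are normalized.

We recall the following from \cite[\S1.1]{KP}. The symbol of $M(z)$ is
\[
m(z,\theta)=\sum_{j=1}^d\frac{2\cos\theta_j-D_j(z)}{\Phi_j(z)},
\]
and one has the Green and Krein formulas
\begin{gather}
\langle f,Sg\rangle-\langle Sf,g\rangle=\langle\Gamma f,\Gamma'g\rangle-\langle\Gamma'f,\Gamma g\rangle,\label{eq-green}\\
(H-z)^{-1}=(H^0-z)^{-1}-\gamma(z)\big(M(z)-A\big)^{-1}\gamma(\bar z)^*.\label{eq-krein}
\end{gather}
A real $E\notin\spec H^0$ lies in $\spec H$ exactly when $M(E)-A$ is not invertible. By \eqref{eq-green}, for bounded $z=E+i\eta$ with $\eta>0$,
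\begin{equation}\label{eq-im}
\im M(z)=\eta\,\gamma(z)^*\gamma(z)\ge c\eta ,
\end{equation}
because the end values of a solution on an edge are bounded by its $L^2$ norm.

We often use the Combes--Thomas estimate. If $X$ is a nearest neighbor matrix with off-diagonal entries bounded by $b$, and $\|X^{-1}\|\le1/a$ with $a\le b$, then $|X^{-1}(x,y)|\le2a^{-1}e^{-ca|x-y|/b}$.

\subsection{Random couplings}

From now on $A=\lambda\diag\alpha(x)$, where $\lambda>0$ and the $\alpha(x)$ are bounded i.i.d.\ real random variables with mean $\bar\alpha$. In section~\ref{sec-loc} we add the assumption of~\cite{KP} that their law has a bounded density $\rho$ supported by $[\alpha_-,\alpha_+]$.

Let $\mu^{f,g}$ be the spectral measures of $H$. We say that $H$ is \emph{localized} on a set of energies if, for every compact segment $I$ in this set,
\begin{equation}\label{eq-loc}
\EE\sup_{f,g}|\mu^{f,g}|(I)\le Ce^{-c|x-y|}.
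\end{equation}
Here $f$ and $g$ run over the unit vectors concentrated on two given edges $(x,j)$ and $(y,k)$. This implies that the spectrum in the set is almost surely pure point \cite[corollary~4]{KP}. We use the following criterion, where an index $\Lambda$ denotes restriction to $l^2(\Lambda)$.

\begin{prop}[{\cite[proposition~6]{KP}}]\label{prop-KP}
Assume that the law has a density as above, and let $I$ be a compact segment disjoint from $\spec H^0$. Suppose that for some $s\in(0,1)$
\[
\EE\big|(M(E)-A)_\Lambda^{-1}(x,y)\big|^s\le Ce^{-c|x-y|}
\]
uniformly in $E\in I$ and finite $\Lambda\subset\ZZ^d$. Then \eqref{eq-loc} holds.
\end{prop}

For $f$ concentrated on one edge, $\chi\in C_c^\infty(\RR)$ and $q>0$, define
\[
\cM_q(T)=\frac2T\int_0^\infty e^{-2t/T}\,\EE\sum_x(1+|x|)^q\big\|P_xe^{-itH}\chi(H)f\big\|^2dt .
\]
If \eqref{eq-loc} holds on the support of $\chi$, every $\cM_q$ is bounded in $T$. The next standard fact, proved in the appendix, shows that the cutoff $\chi$ is harmless.

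\begin{prop}\label{prop-smooth}
The moments $\cM_q(T)$ are finite. If $\chi=1$ near $E_0$, then for every $k$
\[
\big\|P_x(1-\chi(H))(H-z)^{-1}P_0\big\|\le C_k(1+|x|)^{-k},
\]
uniformly in the couplings and in $z$ close to $E_0$.
\end{prop}

\subsection{The Weyl function near a Dirichlet eigenvalue}\label{ss-weyl}

Fix $E_0\in\spec H^0$. Let $J=\{j:\Phi_j(E_0)=0\}$ be the set of resonant directions and $n=|J|$. For $j\in J$ put
\[
\mu_j=\varphi_j'(l_j;E_0),\qquad c_j=\|\varphi_j(\cdot;E_0)\|^{-2}.
\]
Constancy of the Wronskian gives $D_j(E_0)=\mu_j+1/\mu_j$. Integrating the identity $(\varphi_j'\partial_z\varphi_j-\varphi_j\partial_z\varphi_j')'=\varphi_j^2$ gives $\mu_j\Phi_j'(E_0)=1/c_j$. Therefore
\begin{equation}\label{eq-exp}
m(z,\theta)=\sum_{j\in J}\beta_j(z)\,|e^{i\theta_j}-\mu_j|^2+m_*(z,\theta),
\end{equation}
where $\beta_j=-1/(\mu_j\Phi_j)$ and
\[
m_*(z,\theta)=\sum_{j\in J}\frac{D_j(E_0)-D_j(z)}{\Phi_j(z)}+\sum_{j\notin J}\frac{2\cos\theta_j-D_j(z)}{\Phi_j(z)} .
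\]
Both $m_*$ and $\beta_j(z)-c_j/(E_0-z)$ are analytic at $E_0$ and real for real $z$.

We call $E_0$ \emph{critical} if $|\mu_j|=1$ for all $j\in J$. If each $U_j$ is symmetric about the midpoint of its edge, the Dirichlet eigenfunctions are even or odd, so every Dirichlet eigenvalue is critical.

Let $E_0$ be critical. Conjugation by $\prod_{j\in J}\mu_j^{x_j}$ leaves $A$ unchanged and only changes signs of matrix elements. So we may replace $|e^{i\theta_j}-\mu_j|^2$ by $\cL_j=2-2\cos\theta_j$. By \eqref{eq-exp}, $\im m\ge c\eta|z-E_0|^{-2}\sum_J\cL_j-C\eta$. Together with \eqref{eq-im} this gives
\begin{equation}\label{eq-im2}
\im m(z,\theta)\ge c\eta\Big(1+|z-E_0|^{-2}\sum_{j\in J}\cL_j\Big)
\end{equation}
for $z=E+i\eta$ near $E_0$.

The condition on the mean coupling is
\begin{equation}\label{eq-H}
\lambda\bar\alpha\notin\cI,\qquad\text{where }\cI=\{m_*(E_0,\theta):\theta\in\TT^d\}.
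\end{equation}
It holds for all large $\lambda$ if $\bar\alpha\ne0$. The interval $\cI$ is a single point if $n=d$, and $\cI=\{0\}$ for the equilateral graph without potential.

Assume \eqref{eq-H}. For real $E\neq E_0$ near $E_0$ put $p=|E-E_0|^{1/2}$ and $\varsigma=\sgn(E_0-E)$. Then
\begin{equation}\label{eq-K}
K:=\varsigma\big(M(E)-A\big)=L-W-V,
\end{equation}
where
\[
L=\sum_{j\in J}|\beta_j(E)|\cL_j,\qquad W=\varsigma\big(\lambda\bar\alpha-m_*(E,\theta)\big),\qquad V(x)=\varsigma\lambda\big(\alpha(x)-\bar\alpha\big).
\]
Here $|\beta_j(E)|\asymp p^{-2}$, the operators $W$ and $V$ are uniformly bounded, and $W$ does not depend on $\theta_J=(\theta_j)_{j\in J}$. Let $a_0=\frac12\dist(\lambda\bar\alpha,\cI)$. For small $p$ we have $W\ge a_0$ on one side of $E_0$, the \emph{conducting side}, and $W\le-a_0$ on the other, the \emph{insulating side}. The conducting side is $E<E_0$ if $\lambda\bar\alpha>\max\cI$, and $E>E_0$ otherwise.

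Constants $c,C>0$ may depend on the graph, $E_0$, $\lambda$ and the law of $\alpha$, but not on $p$ or on the realization of the couplings. Write $\|\xi\|_L^2=\|\xi\|^2+\langle\xi,L\xi\rangle$. Since $L$ is large, $V$ averages out in the following sense.

\begin{prop}\label{prop-av}
There are translation covariant events $\cB_x$ with $\PP(\cB_x)\le2e^{-c/\sqrt p}$ such that, for all $\xi\in l^2(\ZZ^d)$,
\[
|\langle\xi,V\xi\rangle|\le\frac{a_0}4\|\xi\|^2+C\sqrt p\,\|\xi\|_L^2+C\sum_x\mathbf 1_{\cB_x}|\xi(x)|^2 .
\]
\end{prop}

\begin{proof}
Fix $j\in J$. Let $N=\lceil p^{-1/2}\rceil$ and $V_N(x)=N^{-1}\sum_{k=0}^{N-1}V(x+kh_j)$, and take $\cB_x=\{|V_N(x)|>a_0/4\}$. Hoeffding's inequality bounds its probability. Moving the shifts from $V$ to $\xi$ gives
\[
|\langle\xi,(V-V_N)\xi\rangle|\le CN\|\xi\|\,\langle\xi,\cL_j\xi\rangle^{1/2}\le CNp\,\|\xi\|_L^2.\qedhere
\]
\end{proof}

\section{Localization near the Dirichlet eigenvalues}\label{sec-loc}

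In this section the law has a bounded density $\rho$. We begin with a version of the finite volume criterion of~\cite{ASFH}.

Let $X=X_0-A$, where $X_0$ is a real symmetric translation invariant nearest neighbor matrix with off-diagonal entries bounded by $b$. Put $R_\Lambda=X_\Lambda^{-1}$ and $\Lambda_N=\{|x|_\infty\le N\}$. By \cite[lemma~2.1]{ASFH}, for $s\in(0,1)$ and finite $\Lambda$,
\begin{equation}\label{eq-apriori}
\EE\big(|R_\Lambda(x,y)|^s\,\big|\,\alpha(u),\ u\neq x,y\big)\le C_s,
\end{equation}
where $C_s$ depends only on $s$, $\lambda$ and $\rho$.

\begin{prop}\label{prop-fv}
There is $C_*=C_*(d,\lambda,\rho)$ with the following property. Suppose that for some $N\ge1$
\begin{equation}\label{eq-fv}
C_*\,b^{1/2}N^{2d}\,\EE|R_B(0,u)|^{1/4}\le\tfrac12
\end{equation}
whenever $0,u\in B\subset\Lambda_N$ and $|u|_\infty=N$. Then $\EE|R_\Lambda(x,y)|^{1/4}\le2C_{1/4}\,2^{-|x-y|_\infty/(N+2)}$ for all finite $\Lambda$.
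\end{prop}

\begin{proof}
Let $|x-y|_\infty\ge N+2$, $B=\Lambda\cap(x+\Lambda_N)$ and $B^+=\Lambda\cap(x+\Lambda_{N+1})$. Two applications of the resolvent identity give
\[
R_\Lambda(x,y)=\sum R_B(x,u)X(u,u')R_\Lambda(u',v)X(v,v')R_{\Lambda\setminus B^+}(v',y).
\]
The sum is over the bonds $(u,u')$ leaving $B$ and the bonds $(v,v')$ leaving $B^+$, so $u',v\in B^+\setminus B$. The two outer resolvents are independent of each other and of $\alpha(u'),\alpha(v)$. By \eqref{eq-apriori} and \eqref{eq-fv},
\[
\EE|R_\Lambda(x,y)|^{1/4}\le\tfrac12\max_{v'}\EE|R_{\Lambda\setminus B^+}(v',y)|^{1/4}.
\]
Iterate, and finish with \eqref{eq-apriori}.
\end{proof}

\begin{theorem}\label{th-strong}
\textup{(i)} For every $\lambda>0$, the operator $H$ is localized on
\[
\big\{E:\ \min_j|\Phi_j(E)|>32d^2\|\rho\|_\infty/\lambda\big\}.
\]
In particular, for every $E_1$ there is $C_1$, independent of $\lambda$, such that $H$ is localized on $\{E<E_1:\dist(E,\spec H^0)\ge C_1/\lambda\}$.

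\textup{(ii)} Let $E_0<E_1$ be a Dirichlet eigenvalue with $n=1$, and let $\varepsilon>0$. For all sufficiently large $\lambda$, the operator $H$ is also localized on $\{\varepsilon/\lambda\le|E-E_0|\le C_1/\lambda\}$.
\end{theorem}

\begin{proof}
(i) We follow the method of~\cite{AM}. Take $X=M(E)-A$ and $b=\max_j|\Phi_j(E)|^{-1}$. One has $R_\Lambda(x,x)=(\zeta-\lambda\alpha(x))^{-1}$ with $\zeta$ independent of $\alpha(x)$. So the average of $|R_\Lambda(x,x)|^{1/2}$ over $\alpha(x)$ is at most $k_0=(8\|\rho\|_\infty/\lambda)^{1/2}$. For $y\ne x$,
\[
R_\Lambda(x,y)=-R_\Lambda(x,x)\sum_{|x'-x|=1}X(x,x')R_{\Lambda\setminus\{x\}}(x',y).
\]
On the stated set $2d\,b^{1/2}k_0<1$, so iteration gives $\EE|R_\Lambda(x,y)|^{1/2}\le k_0(2d\,b^{1/2}k_0)^{|x-y|}$. Now apply proposition~\ref{prop-KP}. The zeros of $\Phi_j$ are simple, and $\Phi_j$ grows faster than any power as $E\to-\infty$. Hence $\min_j|\Phi_j(E)|\ge c\dist(E,\spec H^0)$ for $E<E_1$, which gives the second claim.

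(ii) Let $J=\{j\}$. By \eqref{eq-exp}, at the energies considered,
\[
\lambda^{-1}\big(M(E)-A\big)=t\,|e^{i\theta_j}-\mu_j|^2-\diag\alpha(x)+O(1/\lambda).
\]
Here $t=\beta_j(E)/\lambda$ stays in a compact subset of $\RR\setminus\{0\}$ which does not depend on $\lambda$. We apply proposition~\ref{prop-fv} to this operator, whose disorder parameter is $1$.

Without the error term, the operator is a direct sum of one-dimensional Anderson models. For these, at each fixed $t$, some fractional moment of the Green function decays exponentially, uniformly over finite intervals \cite{Mi,HSS}. By \eqref{eq-apriori} and H\"older's inequality the same holds for the power $1/4$. So for each $t$ there is $N$ for which \eqref{eq-fv} holds with $1/4$ on the right.

The finitely many expectations in \eqref{eq-fv} are continuous in the coefficients of $X_0$, because \eqref{eq-apriori} with $s=1/2$ gives uniform integrability. By compactness in $t$, condition \eqref{eq-fv} therefore holds for large $\lambda$, with $N$ in a fixed finite set. Proposition~\ref{prop-KP} completes the proof.
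\end{proof}

The next result needs no largeness of $\lambda$. Its mechanism is that of Lifshitz tails at weak disorder~\cite{Kl}.

\begin{theorem}\label{th-side}
Let $E_0$ be critical and assume \eqref{eq-H}. Then $H$ is localized on an open interval which has $E_0$ as an endpoint and lies on the insulating side.
\end{theorem}

\begin{proof}
Take $N=\lceil p^{-3}\rceil$. Suppose that no $\cB_x$ with $x\in\Lambda_N$ occurs. Since $W\le-a_0$, proposition~\ref{prop-av} gives $K_B\ge a_0/2$ for all $B\subset\Lambda_N$ and small $p$. The Combes--Thomas estimate with $b=Cp^{-2}$ then gives $|K_B^{-1}(0,u)|\le Ce^{-c/p}$ for $|u|_\infty=N$.

The complementary event has probability at most $CN^de^{-c/\sqrt p}$. On it we use the Cauchy--Schwarz inequality and \eqref{eq-apriori}. Altogether $\EE|K_B^{-1}(0,u)|^{1/4}\le Ce^{-c/\sqrt p}$, so \eqref{eq-fv} holds for all small $p$. On a compact segment not containing $E_0$ the number $N$ is bounded, and propositions~\ref{prop-fv} and~\ref{prop-KP} apply.
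\end{proof}

\section{The averaged Green function on the conducting side}

In this section and the next, the law of $\alpha$ is only assumed to be bounded.

\subsection{The self-energy}

Let $(\Omega,\PP)$ be the product space of the couplings. Let $T_x$ be the shifts on $L^2(\Omega)$, so that $V(x)=T_xV(0)$, and write $V$ for $V(0)$. Let $Q$ be the projection onto the functions of mean zero.

For a symbol $a$, let $a_\theta$ be the operator on $L^2(\Omega)$ obtained by substituting the commuting unitaries $e^{i\theta_j}T_{h_j}$ for $e^{i\theta_j}$. Inequalities between symbols pass to these operators. They commute with $Q$, and
\begin{equation}\label{eq-flat}
a_\theta1=a(\theta),\qquad\langle V,a_\theta V\rangle=\EE(V^2)\int_{\TT^d}a .
\end{equation}
For $v\in L^2(\Omega)$ we put $\|v\|_L^2=\|v\|^2+\langle v,L_\theta v\rangle$. The proof of proposition~\ref{prop-av} applies to such $v$ without change, and the last term becomes $C\,\EE(\mathbf 1_{\cB_0}|v|^2)$.

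Let $X=a-V$ be a nearest neighbor operator whose imaginary part is strictly positive or strictly negative, and put $X_\theta=a_\theta-V$. By covariance,
\[
u:=X_\theta^{-1}1=\sum_xX^{-1}(0,x)e^{i\theta\cdot x},
\]
so $\EE u$ is the symbol of $\EE X^{-1}$. Projecting the equation $X_\theta u=1$ with $Q$ and $1-Q$ gives
\begin{equation}\label{eq-schur}
u=(\EE u)(1+w),\qquad w=(QX_\theta Q)^{-1}V,\qquad\frac1{\EE u}=a(\theta)-\langle V,w\rangle .
\end{equation}

For the rest of this section $E_0$ is critical, \eqref{eq-H} holds, and $E$ is on the conducting side with $p$ small. We apply \eqref{eq-schur} to $X=K-i\tau$ with $\tau>0$, and set
\[
R=(K-i\tau)^{-1},\qquad Z=\|R\delta_0\|,\qquad\Sigma(\theta)=\langle V,w\rangle,\qquad s=L-W-\re\Sigma .
\]
Then $\im\Sigma=\tau\|w\|^2$ and
\begin{equation}\label{eq-Eu}
1/\EE u=s(\theta)-i\tau(1+\|w\|^2).
\end{equation}
All constants are independent of $\tau$ and $\theta$.

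Define the \emph{shell} $\cS=\{\theta:a_0/2\le L(\theta)\le C_0\}$, where $C_0$ is a fixed constant with $C_0\ge4\sup W$. Fix $j\in J$. A line in $\TT^d$ parallel to the $\theta_j$-axis is \emph{central} if $L\le a_0/4$ at its point $\theta_j=0$.

\begin{prop}\label{prop-shell}
There is $\varepsilon_0\in(0,1)$ such that $\sup_\theta\|w\|\le\varepsilon_0$ implies the following.
\begin{itemize}
\item[(i)] One has $\|w\|_L^2\le C\|w\|$, and $|s|\ge c(1+L)$ outside $\cS$.
\item[(ii)] One has $\EE Z^2\le C(p^n/\tau+p)$.
\item[(iii)] Each central line contains a point of $\cS$ at which $s=0$ and $\cL_j\ge cp^2$. The integral of $(|s|+\tau)^{-2}$ over the part of the line in $\cS$ is at most $Cp/\tau$.
\end{itemize}
\end{prop}

\begin{proof}
Take the real part of $\langle w,(K_\theta-i\tau)w\rangle=\langle w,V\rangle$. This gives $\langle w,L_\theta w\rangle\le C\|w\|$. Also $|\Sigma|\le C\|w\|\le a_0/4$ for small $\varepsilon_0$. Hence $s\le-a_0/4$ where $L\le a_0/2$, and $s\ge L/2$ where $L\ge C_0$. This proves (i).

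Let $w^*=(QK_\theta Q+i\tau)^{-1}V$, so that $\|w^*\|=\|w\|$. For $k\in J$ one has $\partial_k\Sigma=-\langle w^*,(\partial_kL)_\theta w\rangle$ and $(\partial_kL)^2\le Cp^{-2}L$. Therefore
\[
|\partial_k\Sigma|\le Cp^{-1}\|w\|\,\|w\|_L\le C\varepsilon_0/p .
\]
On $\cS$ we have $|\theta_J|\asymp p$, and the radial derivative of $L$ in $\theta_J$ is at least $c/p$. For small $\varepsilon_0$ the same is true of $s$. Polar coordinates in $\theta_J$ give $\int_\cS(s^2+\tau^2)^{-1}\le Cp^n/\tau$. Also $\int(1+L)^{-2}\le Cp$. By Parseval's identity and \eqref{eq-Eu},
\[
\EE Z^2=\int\|u\|^2\le2\int(s^2+\tau^2)^{-1},
\]
and (ii) follows.

A central line meets $\cS$ in two segments. On them $|\theta_j|\asymp p$, so $s$ is monotone with $|\partial_js|\ge c/p$, after decreasing $\varepsilon_0$ if necessary. Since $s$ changes sign on each segment, (iii) follows.
\end{proof}

\subsection{Concentration down to the scattering rate}

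Let $f$ be a bounded function of the couplings. Let $\osc_xf$ be its oscillation when only $\alpha(x)$ varies, and put $|\nabla f|^2=\sum_x(\osc_xf)^2$. With $\Ent(Y)=\EE\big(Y\log(Y/\EE Y)\big)$, one has
\begin{gather}
\Var f\le\EE|\nabla f|^2,\qquad\Ent|f|^2\le2\,\EE|\nabla f|^2,\label{eq-lsi}\\
\|f\|_k\le\EE f+2\sqrt k\,\big\||\nabla f|\big\|_k\qquad(f\ge0,\ k\ge2).\label{eq-bblm}
\end{gather}
The first bound is the Efron--Stein inequality. The second follows by tensorization of entropy \cite[chapter~4]{BLM} from the one-variable bound $\Ent|f|^2\le\Var(|f|^2)/\EE|f|^2\le2(\osc f)^2$. The third follows from \cite[theorem~2]{BBLM}. To pass to infinitely many variables, condition on those outside a box and let the box grow.

The next proposition is the main estimate of the paper.

\begin{prop}\label{prop-conc}
Put $\kappa=p^n/\tau+\sqrt p$. There are $\kappa_0,C>0$ such that $\kappa\le\kappa_0$ implies $\|w\|^2\le C\kappa$ for all $\theta$.
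\end{prop}

\begin{proof}
\emph{Step 1: deterministic bounds.} The matrix $e^{-tL}$ has nonnegative entries. The entries of $W+V$ are dominated by a convolution kernel of bounded sum. The Dyson series therefore gives
\[
e^{-tK}(0,0)\le e^{Ct}\int e^{-tL(\theta)}\le Ce^{Ct}(p^2/t)^{n/2}.
\]
Let $\nu$ be the spectral measure of $K$ at $\delta_0$. Replacing $t$ by $1/t$, we get
\[
\nu((-\infty,t])\le\min\big(1,C(p\sqrt t)^n\big)\le Cp\sqrt t\qquad(t\ge1).
\]
Hence $\nu((-\infty,1])\le Cp^n$ and $\int_{t>1}t^{-1}d\nu\le Cp$. For every configuration of the couplings, it follows that
\begin{equation}\label{eq-det}
|R(x,x)|\le C(p^n/\tau+p),\qquad Z^2\le C(p^n/\tau^2+p).
\end{equation}
The spectral theorem also gives
\begin{equation}\label{eq-mono}
Z(\tau)\le t\,Z(t\tau),\qquad\|w(\tau)\|\le t\,\|w(t\tau)\|\qquad(t\ge1).
\end{equation}

Changing $V(x)$ by $t$ changes $R(0,y)$ by $t(1-tR(x,x))^{-1}R(0,x)R(x,y)$. For small $\kappa_0$ the denominator has modulus at least $1/2$, by \eqref{eq-det}. With $Z_x=T_xZ=\|R\delta_x\|$ we obtain
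\begin{equation}\label{eq-osc}
\osc_xZ\le C|R(0,x)|\,Z_x,\qquad\osc_xu\le C|R(0,x)|\,|T_xu| .
\end{equation}
Since $R$ is symmetric, stationarity gives, for any random variable $Y\ge0$,
\begin{equation}\label{eq-mt}
\EE\sum_x|R(0,x)|^2\,T_xY=\EE(Z^2Y).
\end{equation}
By Jensen's and Young's inequalities,
\begin{align*}
\Big(\sum_x|R(0,x)|^2Z_x^2\Big)^{k/2}&\le Z^{k-2}\sum_x|R(0,x)|^2Z_x^k\\
&\le\sum_x|R(0,x)|^2\big(Z^{2k-2}+Z_x^{2k-2}\big).
\end{align*}
By \eqref{eq-mt} the last sum has expectation $2\,\EE Z^{2k}$. So \eqref{eq-bblm} and \eqref{eq-osc} yield
\begin{equation}\label{eq-rec}
\|Z\|_k\le\|Z\|_2+C\sqrt k\,\|Z\|_{2k}^2\qquad(k\ge2).
\end{equation}

In steps 2 and 3 we assume, in addition to $\kappa\le\kappa_0$, that
\begin{equation}\label{eq-boot}
\sup_\theta\|w(\tau')\|\le\varepsilon_0\quad\text{for all }\tau'\ge\tau .
\end{equation}

\emph{Step 2: moments of $Z$.} We claim that
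\begin{equation}\label{eq-gauss}
\|Z(\tau)\|_k\le C\sqrt{k\kappa}\qquad(2\le k\le p^{-1/4}).
\end{equation}
Put $B=2^{4n}$ and
\[
k_i=2^ik,\qquad\tau_i=B^ik\tau,\qquad y_i=\sqrt{k_i}\,\|Z(\tau_i)\|_{k_i}.
\]
Let $i_*\ge0$ be the first index with $\tau_{i_*}\ge1$. Since $\tau\ge p^n$, we have $2^{i_*}\le2p^{-1/4}$. Thus $k_ip\le2\sqrt p$ for $i\le i_*$. Also $k_i/\tau_i\le1/\tau$, so proposition~\ref{prop-shell}(ii) gives $k_i\,\EE Z(\tau_i)^2\le C\kappa$.

Apply \eqref{eq-rec} at $\tau_i$, and use $Z(\tau_i)\le BZ(\tau_{i+1})$. At the last index use \eqref{eq-det}. This gives
\[
y_i\le C'\sqrt\kappa+C''y_{i+1}^2\quad(i<i_*),\qquad y_{i_*}\le C'\sqrt\kappa .
\]
If $4C'C''\sqrt{\kappa_0}\le1$, downward induction gives $y_0\le2C'\sqrt\kappa$. Finally $\|Z(\tau)\|_k\le k\|Z(k\tau)\|_k=\sqrt k\,y_0$, which proves \eqref{eq-gauss}.

\emph{Step 3: the variance of $u$.} By \eqref{eq-osc} and \eqref{eq-mt},
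\[
\EE|\nabla u|^2\le C\,\EE(Z^2|u|^2).
\]
If $\tau\ge1$, the right side is at most $C\kappa\|u\|^2$ by \eqref{eq-det}.

Let $\tau<1$. By \eqref{eq-gauss} and Markov's inequality, for a suitable constant $C$ the variable $Y=Z^2/(C\kappa)$ satisfies $\PP(Y>k)\le e^{-k}$ for $2\le k\le p^{-1/4}$. So $Y'=\frac12\min(Y,p^{-1/4})$ has $\EE e^{Y'}\le C$. The variational inequality for entropy and \eqref{eq-lsi} give
\[
\EE(Y'|u|^2)\le\Ent|u|^2+\|u\|^2\log\EE e^{Y'}\le2\,\EE|\nabla u|^2+C\|u\|^2 .
\]
The event $Y>p^{-1/4}$ contributes at most $\tau^{-2}\|u\|_\infty^2e^{-p^{-1/4}}$ to $\EE(Z^2|u|^2)$. The Combes--Thomas estimate gives $\|u\|_\infty\le p^{-C}$, while $\|u\|\ge\|K_\theta-i\tau\|^{-1}\ge cp^2$. For small $p$ this contribution is therefore at most $\kappa\|u\|^2$.

In both cases
\[
\EE|\nabla u|^2\le C\kappa\big(\EE|\nabla u|^2+\|u\|^2\big).
\]
For small $\kappa_0$ this gives $\Var u\le C\kappa\|u\|^2$, that is, $\|w\|^2\le C\kappa(1+\|w\|^2)$. Hence \eqref{eq-boot} implies $\|w(\tau)\|^2\le C\kappa$.

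\emph{Step 4: removal of \eqref{eq-boot}.} Choose $\kappa_0$ so small that $C\kappa_0\le\varepsilon_0^2/4$ for the last constant $C$. The bound $\|w(\tau')\|\le\|V\|/\tau'$ shows that $\sup_\theta\|w(\tau')\|\le\varepsilon_0/2$ for all large $\tau'$. Suppose that this holds for all $\tau'\ge2\tau$, and that $\kappa(\tau)\le\kappa_0$. Then \eqref{eq-mono} gives \eqref{eq-boot}. By step 3, applied at each $\tau'\ge\tau$, the bound $\varepsilon_0/2$ holds for all $\tau'\ge\tau$. Finitely many such steps reach any $\tau$ with $\kappa\le\kappa_0$.
\end{proof}

\subsection{Complex energies}

Let $r(z,\theta)$ be the symbol of $\EE\big(M(z)-A\big)^{-1}$. Moving $E$ off the real axis does not add a scalar $i\tau$ to $K$. Indeed, by \eqref{eq-exp} the added imaginary part is much smaller near $\theta_J=0$ than on the shell. Proposition~\ref{prop-av} compensates for this.

\begin{prop}\label{prop-complex}
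There is $\kappa_1>0$ with the following property. Let $\kappa\le\kappa_1$, $\tau\le\kappa_1$ and $z=E+i\tau p^2$. Then the conclusions of proposition~\ref{prop-shell} hold, and
\[
|r|\le\frac C{1+L}\ \text{ outside }\cS,\qquad|r|\le\frac C{|s|+\tau}\ \text{ on }\cS,\qquad|r|\ge\frac c\tau\ \text{ where }s=0 .
\]
\end{prop}

\begin{proof}
The first assertion follows from proposition~\ref{prop-conc}. Write $\varsigma(M(z)-A)=K+\Delta$. By \eqref{eq-exp} and \eqref{eq-im2}, the symbol $\Delta$ satisfies
\[
|\Delta|\le C\tau(1+L),\qquad\varsigma\im\Delta\ge c\tau L .
\]
Let $v$ solve $(K_\theta+\Delta_\theta)^*v=1$. Then $\langle v,1\rangle=\varsigma r$, and $\|v\|_\infty\le p^{-C}$ by \eqref{eq-im} and the Combes--Thomas estimate.

Take the scalar product of this equation with $v$. The imaginary part gives $\langle v,L_\theta v\rangle\le C\|v\|/\tau$. The real part gives
\[
a_0\|v\|^2\le\langle v,L_\theta v\rangle+|\langle v,Vv\rangle|+C\tau\|v\|_L^2+\|v\| .
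\]
Apply proposition~\ref{prop-av} in $L^2(\Omega)$. Its last term is at most $p^{-C}e^{-c/\sqrt p}\le1$. For small $\kappa_1$ we get $\|v\|^2\le C\|v\|/\tau+C$. Therefore
\begin{equation}\label{eq-v}
|r|\le\|v\|_L\le C/\tau .
\end{equation}

By \eqref{eq-schur} and \eqref{eq-Eu},
\[
(K_\theta+\Delta_\theta)(1+w)=(s+\varrho)+(i\tau+\Delta_\theta)w,\qquad\varrho=\Delta(\theta)-i\tau\|w\|^2,
\]
and $|\varrho|\le C\tau(1+L)$. Take the scalar product with $v$. The left side gives $\langle1,1+w\rangle=1$, so
\[
|1-\varsigma r(s+\varrho)|\le C\tau\|v\|_L\|w\|_L\le C\kappa^{1/4}\le\tfrac12 .
\]
Thus $\frac12\le|r|\,|s+\varrho|\le\frac32$. Outside $\cS$ we have $|s+\varrho|\ge c(1+L)$, since $\tau$ is small. On $\cS$ we have $|\varrho|\le C\tau$. These facts and \eqref{eq-v} give the three bounds.
\end{proof}

\section{Transport at the Dirichlet eigenvalues}

Fix $j\in J$. Let $e_x\in\HH$ be the normalized Dirichlet eigenfunction $\sqrt{c_j}\,\varphi_j(\cdot;E_0)$ placed on the edge $(x,j)$. Let $F(z,\theta)$ be the symbol of the matrix $\EE\langle e_x,(H-z)^{-1}e_y\rangle$, $\im z>0$. For critical $E_0$ we use the sign convention of subsection~\ref{ss-weyl} for this matrix too.

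\begin{prop}\label{prop-F}
If $E_0$ is critical, then $|F(z,\theta)|\le1/\im z$ and
\begin{equation}\label{eq-F}
F(z,\theta)=\frac1{E_0-z}-\frac{c_j\,\cL_j(\theta)\,r(z,\theta)}{(E_0-z)^2}.
\end{equation}
\end{prop}

\begin{proof}
The bound holds because the $e_x$ are orthonormal. We have $H^0e_x=E_0e_x$ and $\Gamma'e_x=\sqrt{c_j}\,(\delta_x-\mu_j\delta_{x+h_j})$. By \eqref{eq-green}, $\gamma(z)^*e_x=\Gamma'e_x/(E_0-\bar z)$. So \eqref{eq-krein} gives
\[
\langle e_x,(H-z)^{-1}e_y\rangle=\frac{\delta_{xy}}{E_0-z}-\frac{\langle\Gamma'e_x,(M(z)-A)^{-1}\Gamma'e_y\rangle}{(E_0-z)^2}.
\]
Take expectations and pass to symbols.
\end{proof}

A narrow peak of $F$ forces the wave packet to spread.

\begin{prop}\label{prop-peak}
Let $q>1$, $f=e_0$, $\chi=1$ near $E_0$, and $\eta=1/T$. Let $I$ be an interval close to $E_0$. Suppose that for each $E\in I$ there is a family of lines parallel to the $\theta_j$-axis, of transversal measure at least $\nu$, on each of which
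\[
\max_{\theta_j}|F(E+i\eta,\theta)|\ge\frac c\eta,\qquad\int|F(E+i\eta,\theta)|^2d\theta_j\le\frac C{\ell\eta^2}.
\]
If $\ell$ and $T$ are large enough, then $\cM_q(T)\ge c'\,|I|\,\nu\,\ell^{q-1}T-C'$.
\end{prop}

\begin{proof}
Let $(a_k)$ be the Fourier coefficients of $F$ along one of the lines. For $N\ge1$, the Cauchy--Schwarz inequality gives
\[
\frac c\eta\le\sum_k|a_k|\le\sqrt{3N}\,\|a\|_{l^2}+C_qN^{(1-q)/2}\Big(\sum_k|k|^q|a_k|^2\Big)^{1/2}.
\]
Take $N$ to be a small multiple of $\ell$. Then $\sum|k|^q|a_k|^2\ge c\ell^{q-1}\eta^{-2}$. Integrate over the lines, and use Parseval's identity and Jensen's inequality. With $z=E+i\eta$ this gives
\[
\sum_x|x|^q\,\EE\|P_x(H-z)^{-1}e_0\|^2\ge c\,\nu\,\ell^{q-1}\eta^{-2}\qquad(E\in I).
\]
By Plancherel's identity in time,
\[
\cM_q(T)=\frac\eta\pi\int_\RR\sum_x(1+|x|)^q\,\EE\|P_x(H-z)^{-1}\chi(H)e_0\|^2dE .
\]
Restrict the integral to $I$, and remove $\chi(H)$ by proposition~\ref{prop-smooth}.
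\end{proof}

\begin{theorem}\label{th-transport}
Let $d\ge1$ and $\lambda>0$, and let the couplings be bounded and i.i.d. Let $E_0$ be a Dirichlet eigenvalue with $n$ resonant directions.

\textup{(i)} If $E_0$ is not critical, a punctured neighborhood of $E_0$ is free of spectrum. For $\chi$ supported near $E_0$ and any $f$ concentrated on an edge, all $\cM_q(T)$ are bounded in $T$.

\textup{(ii)} If $E_0$ is critical, take $f=e_0$ and any $\chi\in C_c^\infty(\RR)$ equal to $1$ near $E_0$. Then for every $q>n$ there is $c>0$ such that, for all large $T$,
\[
\cM_q(T)\ge c\,T^{(q-n)/2}.
\]
In particular $H$ is not localized on any neighborhood of $E_0$.

\textup{(iii)} If $E_0$ is critical and \eqref{eq-H} holds, then for the same $f$ and $\chi$, every $q>1$ and all large $T$,
\[
\cM_q(T)\ge c\,T^{\,q-\frac{q+n}{n+2}}.
\]
In particular $\cM_2(T)\ge cT$.
\end{theorem}

\begin{proof}
(i) Some $j\in J$ has $|\mu_j|\ne1$. By \eqref{eq-exp}, $|m(E,\theta)|\ge c/|E-E_0|$ for all $\theta$ and all real $E\neq E_0$ near $E_0$. So $M(E)-A$ is invertible there. For $\chi$ supported near $E_0$ we get $e^{-itH}\chi(H)=e^{-itE_0}\chi(H)$. The moments do not depend on $T$, and they are finite by proposition~\ref{prop-smooth}.

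(ii) Let $\eta=1/T$, $|E-E_0|\le\eta$ and $z=E+i\eta$. Apply \eqref{eq-schur} to $X=M(z)-A$, with $V=\lambda(\alpha-\bar\alpha)$. Any operator $Y$ with strictly positive imaginary part satisfies $|\langle V,Y^{-1}V\rangle|\le\langle V,(\im Y)^{-1}V\rangle$. So \eqref{eq-flat} and \eqref{eq-im2} give
\[
|\langle V,w\rangle|\le C\int_{\TT^d}\frac1{\im m(z,\cdot)}\le C\int_\RR\frac{\eta\,d\theta_j}{\eta^2+\theta_j^2}\le C .
\]

Consider the lines on which $|\theta_k|\le\sqrt\eta$ for all $k\in J\setminus\{j\}$. On them $1/r=y+O(1)$, where $y=c_j\cL_j/(E_0-z)$. By proposition~\ref{prop-F}, $F=(1-yr)/(E_0-z)$ and $|F|\le1/\eta$. Hence
\[
|F|\le\frac C{\eta+\theta_j^2},\qquad F=\frac1{E_0-z}\ \text{ at }\theta_j=0 .
\]
Proposition~\ref{prop-peak} applies with $|I|=2\eta$, $\nu\asymp\eta^{(n-1)/2}$ and $\ell=\eta^{-1/2}$. It gives the stated bound.

(iii) Let $\eta=1/T$. Let $I$ be the interval of energies on the conducting side for which
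\[
\kappa_1\eta/4\le p^{n+2}\le\kappa_1\eta/2 .
\]
For $E\in I$ put $\tau=\eta/p^2$. Then $|I|\asymp p^2$ and $\tau\asymp p^n$, and proposition~\ref{prop-complex} applies for large $T$.

The central lines have transversal measure $\nu\asymp p^{n-1}$. Each contains a point where $s=0$ and $\cL_j\ge cp^2$. At that point \eqref{eq-F} gives
\[
|F|\ge\frac c{p^2\tau}-\frac C{p^2}\ge\frac{c'}\eta .
\]
Since $\cL_j\le Cp^2L$, formula \eqref{eq-F} also gives $|F|\le Cp^{-2}(1+L|r|)$ everywhere. By propositions~\ref{prop-complex} and~\ref{prop-shell}(iii), and because $\tau\le Cp$, along a central line
\[
\int|F|^2d\theta_j\le Cp^{-4}\Big(1+\frac p\tau\Big)\le\frac{Cp\tau}{\eta^2}.
\]
So proposition~\ref{prop-peak} applies with $\ell\asymp1/(p\tau)=pT$. It yields $\cM_q(T)\ge cp^{n+q}T^q-C$, where $p\asymp T^{-1/(n+2)}$.
\end{proof}

\begin{rem}
Let $E_0$ be critical, let the law have a density as in section~\ref{sec-loc}, and let $\lambda\bar\alpha>\max\cI$. By \cite[\S1.2]{KP}, an energy $E\notin\spec H^0$ is in the almost sure spectrum exactly when $\spec M(E)$ meets $\lambda[\alpha_-,\alpha_+]$. If $\lambda\alpha_->\max\cI$, then $E_0$ is a band edge. Theorem~\ref{th-transport} then shows that the dynamical localization at band edges proved in~\cite{KP} cannot be extended to Dirichlet eigenvalues. If $\lambda\alpha_-<\max\cI$, both sides of $E_0$ lie in the spectrum. Theorems~\ref{th-side} and~\ref{th-transport} then locate exactly, at $E_0$, the end of an interval of localized spectrum.
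\end{rem}

\section{The spectral type for isotropic graphs}

Now let $l_j=l$ and $U_j=U$ for all $j$, and drop the index from $\Phi_j$ and $D_j$. Let $\alpha$ be uniform on $[\bar\alpha-\sigma,\bar\alpha+\sigma]$, $\sigma>0$. The Anderson operator is
\[
\hA_g\xi(x)=-\sum_{|y-x|=1}\xi(y)+gv(x)\xi(x),
\]
with $v(x)$ independent and uniform on $[-1,1]$. The sign of the hopping is immaterial. For real $E\notin\spec H^0$, with $v=\sigma^{-1}(\alpha-\bar\alpha)\sgn\Phi(E)$,
\begin{equation}\label{eq-and}
A-M(E)=\frac{\hA_g-\epsilon}{\Phi(E)},\qquad g=\lambda\sigma|\Phi(E)|,\quad\epsilon=-d\,D(E)-\lambda\bar\alpha\,\Phi(E).
\end{equation}

We use the following two statements from recent preprints.

\smallskip
\textbf{(A2)} \cite[main theorem]{OA2}. \emph{For $d=2$ and each $g>0$, the operator $\hA_g$ almost surely has pure point spectrum.}

\smallskip
\textbf{(A3)} \cite[\S2, finite-volume certificate]{OA3}. \emph{For $d\ge3$ there are $g_d,c,C>0$ and a nonempty open interval $I_d\subset(-2d,2d)$ with the following property. Fix $0<g<g_d$ and $\epsilon\in I_d$. Let $\hA^{(k)}$ be the version of $\hA_g$ on the torus of side $4^{20k}$, and let $N$ be the number of its sites. There are numbers $\eta_k\asymp4^{-k}$ such that the following holds with probability tending to $1$ as $k\to\infty$. There are a set $\cA$ of at least $N/2$ sites and a diagonal matrix $\mathsf r$ supported on $\cA$ such that $\hat G=(\hA^{(k)}-\epsilon-\eta_k\mathsf r)^{-1}$ exists and, for all $x\in\cA$,}
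\[
|\mathsf r_x|\le C,\qquad\im\mathsf r_x\ge c,\qquad\im\hat G(x,x)\ge c .
\]

We need a consequence of (A3) at each fixed energy, because $(g,\epsilon)$ moves along a curve as $E$ varies. It is derived in the appendix, by the rank argument outlined in the introduction of~\cite{OA3}.

\begin{prop}\label{prop-cert}
Assume \textup{(A3)}. For each $0<g<g_d$ and $\epsilon\in I_d$ there is $c>0$ such that, for all large $k$,
\[
\PP\big(\im(\hA_g-\epsilon-i\eta_k)^{-1}(0,0)\ge c\big)\ge1/8 .
\]
\end{prop}

The link with $H$ is provided by the Herglotz functions
\[
G_x(z)=(A-M(z))^{-1}(x,x).
\]

\begin{prop}\label{prop-compare}
\textup{(i)} The measure $\nu_x$ representing $G_x$ is equivalent to a spectral measure of $H$. If all $\nu_x$ are pure point, so is $H$.

\textup{(ii)} Fix a real $E\notin\spec H^0$. Put $G=G_0(E+i\eta)$ and $\tilde G=(A-M(E)-i\eta)^{-1}(0,0)$. Then, for small $\eta>0$,
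\begin{equation}\label{eq-hyp}
|G-\tilde G|^2\le C\im G\,\im\tilde G .
\end{equation}
In particular $\im G\asymp\im\tilde G$ and $|G-\tilde G|\le C\im\tilde G$.
\end{prop}

\begin{proof}
(i) Put $\psi_x(z)=\gamma(z)(A-M(z))^{-1}\delta_x$. By \eqref{eq-krein} this equals $(\Gamma(H-\bar z)^{-1})^*\delta_x$. Hence $\psi_x(z)=(H-i)(H-z)^{-1}\psi_x(i)$. By \eqref{eq-im}, $\im G_x(z)=\eta\|\psi_x(z)\|^2$. So $\nu_x$ is $1+t^2$ times the spectral measure of $\psi_x(i)$. If $f$ is orthogonal to all $\psi_x(z)$, then $\Gamma(H-z)^{-1}f=0$. In that case $(H-z)^{-1}f=(H^0-z)^{-1}f$, and the spectral measure of $f$ is carried by the discrete set $\spec H^0$.

(ii) The complex symmetric matrices $X=A-M(E+i\eta)$ and $\tilde X=A-M(E)-i\eta$ differ by $O(\eta)$. Both have imaginary part at most $-c\eta$. Put $\xi=X^{-1}\delta_0$ and $\tilde\xi=\tilde X^{-1}\delta_0$. The resolvent identity gives
\[
|G-\tilde G|\le C\eta\|\xi\|\|\tilde\xi\|,\qquad\im G\ge c\eta\|\xi\|^2,\qquad\im\tilde G\ge c\eta\|\tilde\xi\|^2.\qedhere
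\]
\end{proof}

We also need the Simon--Wolff criterion~\cite{SW} in a form that is necessary as well as sufficient for a bounded interval $[v_-,v_+]$ of coupling constants. Call a function $\eta\mapsto\Xi_\eta$ with values in the upper half-plane \emph{tame} if, as $\eta\downarrow0$, either $\im\Xi_\eta/\eta$ stays bounded or $\Xi_\eta$ tends to a real point outside $[v_-,v_+]$.

\begin{prop}\label{prop-SW}
Let $\Xi$ be an analytic self-map of the upper half-plane, and let $\nu^v$ represent $1/(v-\Xi)$. Then $\nu^v$ is pure point for almost every $v\in[v_-,v_+]$ if and only if $\eta\mapsto\Xi(E+i\eta)$ is tame for almost every $E$.
\end{prop}

\begin{proof}
By the Aronszajn--Donoghue theory (see~\cite{SW}), $\nu^v$ is carried by the points where $\im\Xi(E+i0)>0$ or $\Xi(E+i0)=v$. Its atoms are the points of the second kind at which $\im\Xi(E+i\eta)/\eta$ is bounded. So, for $v\in[v_-,v_+]$, the continuous part of $\nu^v$ is its restriction to the set $B$ of energies which are not tame.

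The measure $\int_{v_-}^{v_+}\nu^v\,dv$ represents $\int_{v_-}^{v_+}(v-\Xi)^{-1}dv$, whose imaginary part is bounded by $\pi$. It is therefore absolutely continuous. Its density is $1/\pi$ times the angle under which $[v_-,v_+]$ is seen from $\Xi(E+i0)$. The boundary value exists, is finite and differs from $v_\pm$ almost everywhere. So this angle is positive almost everywhere on $B$. Hence the averaged measure vanishes on $B$ exactly when $|B|=0$.
\end{proof}

\begin{theorem}\label{th-type}
Consider an isotropic graph with uniformly distributed couplings.

\textup{(i)} Let $d=2$ and assume \textup{(A2)}. For Lebesgue almost every $\lambda>0$, the operator $H$ almost surely has pure point spectrum on the whole real line.

\textup{(ii)} Let $d\ge3$ and assume \textup{(A3)}. For every $\lambda>0$, the almost sure absolutely continuous spectrum of $H$ contains the unbounded open set
\[
\mathcal O_\lambda=\{E\notin\spec H^0:\ g(E)<g_d,\ \epsilon(E)\in I_d\}.
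\]
Fix a Dirichlet eigenvalue $E_0$ and $\bar\alpha\ne0$, and let $\sigma$ be small enough. Then, for all large $\lambda$, the set $\mathcal O_\lambda$ contains an interval whose length and distance to $E_0$ are both of order $1/\lambda$.
\end{theorem}

\begin{proof}
(i) Write
\[
(\hA_g-z)^{-1}(0,0)=\frac1{gv(0)-\Xi^g(z)},\qquad G_0(z)=\frac1{\lambda\alpha(0)-\Xi(z)} .
\]
The functions $\Xi^g$ and $\Xi$ do not depend on the random variable at $0$. Apply (A2), proposition~\ref{prop-SW} and Fubini's theorem. For all $(g,\epsilon)$ outside a planar null set, the function $\Xi^g(\epsilon+i\eta)$ is almost surely tame relative to $[-g,g]$.

The map $(\lambda,E)\mapsto(g,\epsilon)$ in \eqref{eq-and} has Jacobian $\pm d\,\sigma\,\Phi(E)D'(E)$, which vanishes only on a discrete set of energies. So the preimage of that null set is null.

Take $(\lambda,E)$ outside this preimage, with $E\notin\spec H^0$. By \eqref{eq-and}, $\tilde G=(\lambda\alpha(0)-\tilde\Xi_\eta)^{-1}$ with
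\[
\tilde\Xi_\eta=\lambda\bar\alpha+\Phi(E)^{-1}\,\Xi^g\big(\epsilon+i\eta\Phi(E)\big),
\]
where $\Xi^g(\bar z)=\overline{\Xi^g(z)}$. Thus $\tilde\Xi_\eta$ is almost surely tame relative to $\lambda[\bar\alpha-\sigma,\bar\alpha+\sigma]$. Inequality \eqref{eq-hyp} is invariant under real M\"obius automorphisms of the half-plane. It therefore holds for $\Xi(E+i\eta)$ and $\tilde\Xi_\eta$, and so $\Xi(E+i\eta)$ is tame as well.

By Fubini's theorem and proposition~\ref{prop-SW}, for almost every $\lambda$ the measure $\nu_0$ is almost surely pure point. The same holds for every $\nu_x$, and proposition~\ref{prop-compare}(i) applies.

(ii) Let $E\in\mathcal O_\lambda$. By \eqref{eq-and} and propositions~\ref{prop-cert} and~\ref{prop-compare}(ii), there is $c_E>0$ such that $\PP(\im G_0(E+i\eta)\ge c_E)\ge1/8$ along a sequence $\eta\to0$. The boundary value $G_0(E+i0)$ exists almost surely for almost every $E$. Hence $\PP(\im G_0(E+i0)>0)\ge1/8$ for almost every $E\in\mathcal O_\lambda$. So each subinterval of $\mathcal O_\lambda$ carries absolutely continuous spectrum with positive probability. This spectrum is closed and non-random \cite[\S1.2]{KP}, so it contains $\mathcal O_\lambda$.

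As $E\to+\infty$ one has $\Phi(E)\to0$ and $D(E)-2\cos(l\sqrt E)\to0$. Therefore $\mathcal O_\lambda$ is unbounded.

Finally put $E=E_0+t/\lambda$. As $\lambda\to\infty$, locally uniformly in $t$,
\[
(g,\epsilon)\to\big(\sigma|\Phi'(E_0)\,t|,\ -d\,D(E_0)-\bar\alpha\,\Phi'(E_0)\,t\big).
\]
Since $|D(E_0)|\ge2$, the second coordinate lies in $I_d$ for $t$ in a compact segment which avoids $0$ and does not depend on $\sigma$. On this segment the first coordinate is less than $g_d$ if $\sigma$ is small.
\end{proof}

Thus, given (A3), the order $1/\lambda$ in theorem~\ref{th-strong}(i) is optimal, even for pure point spectrum. Given (A2), in dimension two pure point spectrum coexists with the transport of theorem~\ref{th-transport}.

\appendix

\section{Proofs of propositions~\ref{prop-smooth} and~\ref{prop-cert}}

\begin{proof}[Proof of proposition~\ref{prop-smooth}]
As $E\to-\infty$, the off-diagonal entries of $M(E)$ tend to $0$ and its diagonal tends to $-\infty$. So there is a non-random $E_*$ with $H\ge E_*+1$, and $B=(H-E_*)^{-1}$ satisfies $0\le B\le1$. By \eqref{eq-krein} and the Combes--Thomas estimate, $\|P_xBP_y\|\le Ce^{-c|x-y|}$. Thus $B$ is bounded on an exponentially weighted space, and
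\[
\|P_xe^{itB}P_0\|\le\min\big(1,e^{C|t|-c'|x|}\big).
\]
By Fourier inversion, $\|P_x\psi(B)P_0\|\le C_k(1+|x|)^{-k}$ for $\psi\in C^\infty[0,1]$. The constant is controlled by finitely many derivatives of $\psi$.

The operator $e^{-itH}\chi(H)$ has the form $\psi(B)$, with derivatives of $\psi$ growing polynomially in $t$. So the moments are finite. The operator $(1-\chi(H))(H-z)^{-1}$ corresponds to
\[
\psi(y)=\frac{y\,\big(1-\chi(E_*+1/y)\big)}{1-(z-E_*)y},
\]
whose derivatives are bounded uniformly for $z$ near $E_0$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop-cert}]
Write $\eta=\eta_k$ and $X=\hA^{(k)}-\epsilon$. This matrix is almost surely invertible. Let $P$ be the projection onto $l^2(\cA)$. For a self-adjoint $B$ on $l^2(\cA)$ put $\Psi(B)=(1-\eta B\mathsf r)^{-1}B$. We have $1-\eta B\mathsf r=(\mathsf r^{-1}-\eta B)\mathsf r$ and $\im\mathsf r^{-1}\le-c$. Hence
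\[
\|(1-\eta B\mathsf r)^{-1}\|\le C,\qquad\eta\Psi(B)=\big((1-\eta B\mathsf r)^{-1}-1\big)\mathsf r^{-1},\qquad\|\Psi(B)\|\le C/\eta .
\]
For $B=PX^{-1}P$ the resolvent identity gives $\Psi(B)=P\hat GP$. Since $\im\hat G=\eta\,\hat G^*(\im\mathsf r)\hat G$, we get $\|\Psi(B)\delta_x\|^2\ge c/\eta$ for $x\in\cA$.

Let $\Pi$ be the spectral projection of $X$ onto $[-\varepsilon\eta,\varepsilon\eta]$, where $0<\varepsilon<1$. The Wegner estimate gives $\EE\rank\Pi\le C_g\varepsilon\eta N$. So, for large $k$, with probability at least $1/2$ the event in (A3) occurs and $\rank\Pi\le4C_g\varepsilon\eta N$.

Put $B'=P(1-\Pi)X^{-1}P$. The difference $\Psi(B)-\Psi(B')$ has norm at most $C/\eta$ and rank at most $\rank\Pi$. Its squared Hilbert--Schmidt norm is therefore at most $C\varepsilon N/\eta$. For a small fixed $\varepsilon$, at least $N/4$ sites $x\in\cA$ then satisfy
\[
\frac{c'}\eta\le\|\Psi(B')\delta_x\|^2\le C\|B'\delta_x\|^2\le\frac C{\varepsilon^2}\|(X-i\eta)^{-1}\delta_x\|^2=\frac C{\varepsilon^2\eta}\im(X-i\eta)^{-1}(x,x).
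\]
By translation invariance, $\im(X-i\eta)^{-1}(0,0)\ge c''$ with probability at least $1/8$. The side of the torus is of order $\eta^{-20}$. By the Combes--Thomas estimate, passing from the torus to $\ZZ^d$ changes this matrix element by $o(1)$, uniformly in the potential.
\end{proof}

\end{document}
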